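# Speed Laws for Rejuvenation Fronts in Stable Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random first order transition theory describes the rejuvenation of a heated stable glass by coupled equations for mobility and fictive temperature. The speed of the resulting front has been known only from a flame-theory estimate and from simulations over a limited range of stability. We derive rigorous speed laws from the time-dependent equations. The two closures in use, although equivalent in perturbation theory, give speeds that differ exponentially. In the Fisher-type closure the speed falls as the inverse logarithm of the Zel'dovich number, and we obtain the first two terms exactly. In the linearized closure it is set by the geometric mean of the glass and liquid mobilities, with a prefactor that we fix to within 11%. This gives a stability factor times a fractional power of the relaxation time, the form found in experiments. Bounded noise in mobility generation and fictive temperature changes either speed by at most a constant factor, in every dimension.

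---

A very stable glass does not soften everywhere at once when it is heated. Liquid appears at the surface, and its boundary moves inward at a steady speed [1,2]. Each layer that regains its mobility helps the next one to rearrange, so the speed measures how motion is handed from one region to another. In this paper we determine that speed analytically within the random first order transition (RFOT) theory of glasses.

In RFOT theory activated events generate mobility at a rate that depends on the local fictive temperature [3], and mode coupling carries it to neighboring regions [4]. Wolynes combined these effects in continuum equations resembling those of a flame [5], ignited by the fast free surface [6]. He estimated the front speed as $\sqrt{2/3}\,\xi\mu_h$, where $\xi$ is the size of a rearranging region and $\mu_h$ is the mobility of the hot liquid. Similar fronts occur in facilitated spin models [7,8] and in particle simulations [9].

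Wisitsorasak and Wolynes [10] solved two versions of these equations numerically, the linearized inhomogeneous mode coupling theory (Li-IMCT) and a Fisher-type variant (FKPP-IMCT). They treated one and two dimensions, included noise, and found speeds close to the measured ones. Stiffness kept them from reaching the fictive temperatures of the experiments. Their Li-IMCT speed varied with the initial fictive temperature, and they suggested that this was a cold boundary effect of insufficiently stable samples. The equations have since been applied to bulk heterogeneity [11], and a later review describes the predicted speed as roughly independent of fictive temperature [12]. Walters, Richert and Ediger [13], however, measured speeds equal to $\tau_\alpha^{-0.73}$ times a factor that changes more than tenfold with the preparation of the glass. They noted that RFOT calculations had not captured this.

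Here we show that the dependence on stability is intrinsic to the equations, and we find its form for both closures. The derivations assume no steady profile and extend to arbitrarily stable glasses. They use the reduced time of Narayanaswamy [14]. Our lower bounds on the speed adapt the trial functions of Benguria and Depassier [15] and the integral bounds on burning rates of Constantin *et al.* [16], both developed for scalar equations. A geometric-mean law like the one we obtain for Li-IMCT is familiar from approximate steady-state treatments of case II diffusion [17].

We begin with the equations of Ref. [10] without noise,

$$
\partial_t\mu=\xi^2\nabla\!\cdot(r\nabla\mu)-r(\mu-\bar\mu),\qquad \partial_tT_F=-\mu\,(T_F-T), \tag{1}
$$

$$
\bar\mu=\mu_0\exp\left[-\frac{xE^\ddagger}{k_BT}-\frac{(1-x)E^\ddagger}{k_BT_F}\right].
$$

The rate $r$ is $\bar\mu$ in Li-IMCT and $\mu$ in FKPP-IMCT. The glass starts at fictive temperature $T_0<T$. We measure lengths in units of $\xi$ and times in units of $1/\mu_h$, where $\mu_h$ is $\bar\mu$ at $T_F=T$. Let $u=\mu/\mu_h$ and let $s=\int_0^tu\,dt'$ be the local reduced time. Then $T_F=T-(T-T_0)e^{-s}$, and for a planar front at depth $z$,

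$$
u_t=(uu_z)_z+u\,[f(s)-u]\qquad\text{(FKPP-IMCT)}, \tag{2}
$$

$$
u_t=(f(s)u_z)_z-f(s)\,[u-f(s)]\qquad\text{(Li-IMCT)}. \tag{3}
$$

Here

$$
f(s)=\exp\left[-\frac{Z}{e^s-1+\theta}\right],\qquad Z=\frac{(1-x)E^\ddagger(T-T_0)}{k_BT^2},\qquad \theta=\frac{T_0}{T}.
$$

The parameter $Z$ is the analog of the Zel'dovich number of a flame. The ratio of glass to liquid mobility is $\epsilon=f(0)=e^{-Z/\theta}$.

With $y=\ln(1/f)$, the logarithmic slope of $f$ is $k=f'/f=y+(1-\theta)y^2/Z$. It decreases with $s$ from the initial value $\kappa=Z/\theta^2$. We will use

$$
f'\ge f\ln(1/f),\qquad f\le\epsilon e^{\kappa s},\qquad f\le\exp(-Ze^{-s}). \tag{4}
$$

For $Z\ge1$ we also have $\ln(1/\epsilon)\le\kappa\le\ln^2(1/\epsilon)$. Two integrals control the speeds:

$$
L=\int_0^\infty(1-f)\,ds\le1+\ln(1+Z),\qquad G=\int_0^\infty\Big(\frac1f-1\Big)ds\simeq\frac1{\epsilon\kappa}. \tag{5}
$$

The first relation follows from $1-f\le\min\{1,Z/(e^s-1)\}$. The second holds as $\epsilon\to0$ with $Z\ge1$, because $G=\int_0^{\ln(1/\epsilon)}(e^y-1)\,dy/k$ is dominated by its upper endpoint.

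The sample is a film $0<z<\ell$, initially with $u=\epsilon$ and $s=0$. We represent the liquid layer made by the free surface by setting $u=1$ at $z=0$. There is no flux at $z=\ell$, which is a substrate or the midplane of a free film. The maximum principle gives $\epsilon\le u\le1$, so the mobility never overshoots. Both equations are therefore uniformly parabolic, and we work with their bounded classical solutions.

Let $t_*$ be the first time at which $s\ge\ln2$ everywhere, so that every point has made half of its recovery. We define the front speed as $c=\ell/t_*$, or $v=c\,\xi\mu_h$ in laboratory units.

We first state the deterministic results. For FKPP-IMCT, at all values of the parameters,

$$
t_*\le\tfrac53(1+L)\,\ell+25 . \tag{6}
$$

As $Z\to\infty$ with $(\ln Z)^2\le\ell\ll1/(\epsilon\kappa\ln Z)$,

$$
\boxed{\;\frac{2^{-1/6}}{c}=\ln Z+\frac23\ln\ln Z+O(\ln\ln\ln Z).\;} \tag{7}
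$$

For Li-IMCT, as $\epsilon\to0$ with $Z\ge1$ and $1\le\ell\ll(\epsilon\kappa)^{-1/2}$,

$$
\boxed{\;\sqrt{4/5}-o(1)\le\frac{c}{\sqrt{\epsilon\kappa}}\le1+o(1).\;} \tag{8}
$$

In both cases the upper limit on $\ell$ says that $\epsilon\kappa t_*\to0$. The interior then has no time to change by itself, so neither law is a cold boundary effect.

One observation serves both closures. Let $t_a$ be the first time at which $u\ge a$ throughout the film, where $0<a<1$. Before $t_a$ the profile takes every value between $a$ and $1$. After $t_a$ we use the fact that the source terms in Eqs. (2) and (3) are at least $-u^2$. The maximum principle gives $u\ge a/[1+a(t-t_a)]$, and so $s\ge\ln[1+a(t-t_a)]$. Hence

$$
t_*\le t_a+1/a. \tag{9}
$$

We now bound the FKPP-IMCT speed from below. Take any nonincreasing Lipschitz function $\psi$ on $[0,1]$ with $\psi(1)=0$ and $u\psi(u)\le1$. Set $\Phi(u)=\int_0^u\psi$ and $H(s)=\int_0^s(1-f)$. Integration by parts in Eq. (2) leaves no boundary terms and gives

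$$
\frac{d}{dt}\int[\Phi(u)+H(s)]\,dz=\int u\left[|\psi'|u_z^2+\psi\,(f-u)+1-f\right]dz .
$$

The expression $\psi(f-u)+1-f$ is linear in $f\in[0,1]$. It is therefore at least

$$
q(u)=\min\{1-u\psi,\ (1-u)\psi\}\ge0 .
$$

The integrand is then at least $2u\sqrt{|\psi'|q}\,|u_z|$. For $t<t_a$ its integral is at least

$$
W=2\int_a^1u\sqrt{|\psi'|\,q}\;du .
$$

Since $\Phi+H$ always lies between $0$ and $\Phi(1)+L$, Eq. (9) gives

$$
t_*\le\frac{\Phi(1)+L}{W}\,\ell+\frac1a. \tag{10}
$$

The choice $\psi=2(1-u)$ has $\Phi(1)=1$ and

$$
W\ge\frac13+\frac12\int_0^1(1-p)\sqrt{1+p^2}\,dp-\sqrt2\,a^2=0.60249\ldots-\sqrt2\,a^2 .
$$

At $a=1/25$ this exceeds $3/5$, which proves Eq. (6).

A better trial function gives the sharp constant. Define

$$
u_*=4^{-1/3},\qquad J_1(u)^2=\frac{1-4u^3+3u^4}{6},\qquad J_*=J_1(u_*)=\frac{u_*^2}{\sqrt2},
$$

so that $J_1J_1'=-u^2(1-u)$.

On $[u_*,1]$ take $\psi=J_1/J_*$. There $q=(1-u)\psi$, and the contribution to $W$ is $(2/J_*)\int_{u_*}^1u^2(1-u)\,du=J_*$.

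On $[a,u_*]$ take $\psi=2/(3u)-Bu^2$ with $B=8/3-4u_*>0$, which makes $\psi(u_*)=1$. There $q=1/3+Bu^3$ and $|\psi'|=2q/u^2$. The contribution to $W$ is $2\sqrt2\int_a^{u_*}q\,du=\sqrt2u_*-J_*-O(a)$.

Below $a$ keep $\psi$ constant. Altogether $W=2^{-1/6}-O(a)$ and $\Phi(1)=\frac23\ln(1/a)+O(1)$. With $a=1/\ln Z$ and $\ell\ge(\ln Z)^2$, Eqs. (5) and (10) yield

$$
2^{-1/6}/c\le\ln Z+\tfrac23\ln\ln Z+O(1). \tag{11}
$$

For the opposite inequality we construct a traveling profile $U(z-Vt)$ that the solution cannot cross. We specify it through its flux $J(U)=-UU_z$. Direct substitution shows that

$$
U_t-(UU_z)_z+U^2=UF,\qquad F=U+\frac{(V-J')J}{U^2}.
$$

Let $S=\int_0^tU\,dt'$ be its reduced time. We will arrange that $F>f(S)$ everywhere for $t\le\ell/V$. Take $V$ to be the small root of

$$
\frac{2^{-1/6}}{V}-\frac23\ln\frac1V+\ln\ln\frac{3}{V^2}+1=\ln Z. \tag{12}
$$

Put $b=4\epsilon$ and let $U=b$ far ahead of the front. Behind this flat part use three branches:

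$$
J=\begin{cases}
\sqrt{(U-b)\,[\,b^3+V^2(U-b)/4\,]}, & b\le U\le u_1,\\[2pt]
U\,(V/3+U/\sqrt2), & u_1\le U\le u_*,\\[2pt]
\sqrt{J_1(U)^2+\eta^2}, & U\ge u_* .
\end{cases}
$$

For large $Z$ the first two expressions cross at some $u_1\in(b,4b)$. Continuity at $u_*$ fixes $\eta^2$, which is positive and of order $V$. The profile is continuously differentiable and piecewise smooth. It falls from $2$ to $b$ over a distance $\Delta=\int_b^2U\,dU/J=O(\ln(1/V))$. We place it so that $U=2$ at $z=t=0$.

At fixed $z$ we have $dt=U\,dU/(VJ)$, so

$$
S\le bt+\int_b^U\frac{(u-b)\,u}{VJ(u)}\,du .
$$

On the first branch $J\ge V(U-b)/2$. This gives $F\ge U-b^3/(2U^2)\ge2\epsilon$ and $S\le bt+16b^2/V^2$. In the limit considered $\kappa S\to0$, so Eq. (4) gives $f(S)<2\epsilon$. The same holds on the flat part, where $F=b$.

On the second branch $F=2V^2/(9U)>V^2/3$, while

$$
S\le o(1)+\int_0^{u_*}\frac{u\,du}{V(V/3+u/\sqrt2)}\le1+\frac{2^{-1/6}}{V}-\frac23\ln\frac1V .
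$$

By Eq. (12) this means $Ze^{-S}\ge\ln(3/V^2)$, and Eq. (4) gives $f(S)\le V^2/3$.

On the third branch $F=1+VJ/U^2>1$. Thus $F>f(S)$ throughout.

We have $u<U$ initially and at $z=0$. Until the time $(\ell-\Delta)/V$ the profile is flat near $z=\ell$, which reflection turns into an interior point. Suppose $u$ first touched $U$ before that time. At the contact $s\le S$, the slopes agree, and $(UU_z)_z\ge(uu_z)_z$, with one-sided derivatives at a junction. It would follow that

$$
(U-u)_t\ge U\,[F-f(s)]>0,
$$

which is impossible at a first contact. Therefore $s(\ell,t)\le bt<\ln2$ up to that time, and $t_*\ge(\ell-\Delta)/V$. Equation (12) gives $2^{-1/6}/V=\ln Z+\frac23\ln\ln Z-\ln\ln\ln Z+O(1)$. Together with Eq. (11), this proves Eq. (7).

We turn to Li-IMCT. Its diffusivity depends on the history, and the contact argument no longer applies. The lower bound on the speed comes from an entropy balance. Equation (3) gives

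$$
\frac{d}{dt}\int(u-u\ln u)\,dz=\int\frac{fu_z^2}{u}\,dz-\int f\,(u-f)\ln\frac1u\,dz .
$$

The last integrand is positive only where $u>f$. There

$$
f\,(u-f)\ln\frac1u\le uf\ln\frac uf\,\ln\frac1u\le\frac14\,uf\ln^2f .
$$

At fixed $z$ we have $u\,dt=ds$, and Eq. (4) gives $\int f\ln^2f\,ds\le\int_0^1\ln(1/f)\,df=1$. Since $0\le u-u\ln u\le1$, we obtain the first of the bounds

$$
\iint\frac{fu_z^2}{u}\,dz\,dt\le\frac54\,\ell,\qquad\iint\frac uf\,dz\,dt\le\ell\,(G+t). \tag{13}
$$

The second follows from $u\,dt=ds$ and $s\le t$. For $t\le t_a$ the Cauchy–Schwarz inequality then gives

$$
(1-a)\,t\le\iint|u_z|\,dz\,dt\le\ell\sqrt{\tfrac54\,(G+t)} .
$$

Take $a=1/\kappa$. Because $\ell\ll\sqrt G$, Eq. (9) yields $t_*\le[\sqrt{5/4}+o(1)]\,\ell\sqrt G$. This is the left half of Eq. (8).

For the right half it is now enough to consider times up to $\tau=2\ell/\sqrt{\epsilon\kappa}$. Let $u_b(t)$ and $s_b(t)$ be the spatially uniform solution with the same initial values, and write $f_b=f(s_b)$. Since $f_b$ is increasing, $\dot s_b=u_b\le f_b\le\epsilon e^{\kappa s_b}$. Hence $\kappa s_b(\tau)\to0$.

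The excess mobility $w=u-u_b$ satisfies

$$
w_t-(fw_z)_z+fw=(f-f_b)(f+f_b-u_b).
$$

The right side is a bounded nonnegative multiple of $\int_0^tw\,dt'$. The maximum principle and Gronwall's inequality give $w\ge0$, and so $s\ge s_b$.

Fix $K>0$ and put $s_1=K/\kappa$. For small $\epsilon$ we have $s_1<\ln2$ and $2\kappa f(s_1)\tau\le1$. Define the cold region $\Omega$ as the set of points $(z,t)$, with $t\le\tau$, such that $s(z',t)<s_1$ for all $z'\ge z$. If a point belongs to $\Omega$, so do all deeper and earlier points. Introduce the accumulated flux and the excess mobility lying ahead,

$$
N(z,t)=-\int_0^tfu_z\,dt',\qquad m(z,t)=\int_z^\ell w\,dz' .
$$

Integrating the equation for $w$ in space and time gives

$$
N-m=\int_z^\ell\left[P-\int_0^t(f^2-f_b^2)\,dt'\right]dz',\qquad P=\int_{s_b}^sf(\sigma)\,d\sigma .
$$

The quantity $P$ is nondecreasing in time because $fu\ge f_bu_b$. In $\Omega$,

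$$
f^2-f_b^2=\int_{s_b}^s2kf^2\,d\sigma\le2\kappa f(s_1)P\le P/\tau .
$$

The bracket is therefore nonnegative, and $N\ge m\ge0$ in $\Omega$.

Let $R=1/f$, a decreasing convex function of $s$. We have $-u_z=RN_t$. Integrating by parts in time gives, in $\Omega$,

$$
-s_z=RN+\int_0^t|R'(s)|\,uN\,dt'\ge\int_0^t|R'(s)|\,wm\,dt'\ge0. \tag{14}
$$

So $s$ decreases with depth in $\Omega$, and a point leaves $\Omega$ only when its own $s$ reaches $s_1$. For each $\sigma\le s_1$, the set $\{s<\sigma\}$ is thus an interval ending at $\ell$. Let $t_1\le t_*$ be the time at which $\Omega$ becomes empty.

At each time the integral of $-u_z$ across $\Omega$ is at most $1$. Integrating first in time instead, and using Eq. (14), we find

$$
t_1\ge\iint_\Omega(-u_z)\,dz\,dt\ge\iint_\Omega|R'(s)|\,wm\,dz\,dt .
$$

Now use $|R'(s)|\ge\int_s^{s_1}R''\,d\sigma$ and $w=-m_z$. With $Y_\sigma(t)=\int_{\{s<\sigma\}}w\,dz$, this gives

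$$
t_1\ge\frac12\int_0^{s_1}R''(\sigma)\int_0^{t_1}Y_\sigma^2\,dt\,d\sigma .
$$

Every point accumulates reduced time $\sigma$ before $t_1$, so $\int_0^{t_1}Y_\sigma\,dt\ge\ell\,[\sigma-s_b(\tau)]_+$. The Cauchy–Schwarz inequality then yields

$$
t_1^2\ge\frac{\ell^2}{2}\int_0^{s_1}R''(\sigma)\,[\sigma-s_b(\tau)]_+^2\,d\sigma .
$$

The formula for $k$ shows that $R''=(k^2-k')R\simeq\kappa^2e^{-\kappa\sigma}/\epsilon$ uniformly on $[0,s_1]$. Hence

$$
t_*^2\ge\frac{\ell^2}{\epsilon\kappa}\left[\frac12\int_0^Kp^2e^{-p}\,dp-o(1)\right].
$$

Letting $K\to\infty$ after $\epsilon\to0$ completes the proof of Eq. (8).

We next include fluctuations, in any dimension $d$, with periodic transverse boundaries. We replace the white generation and fictive temperature noises of Ref. [10] by smooth noises of bounded amplitude. In Eq. (1) we add $\bar\mu\mu\zeta$ to $\partial_t\mu$ and $\mu\zeta'$ to $\partial_tT_F$, where $|\zeta|\le\zeta_0<1$ and $|\zeta'|\le\delta T<T_0$. With correlation times $1/\bar\mu$ and $1/\mu$, their intensities scale as $\bar\mu\mu^2$ and $\mu$, as in Ref. [10]. The initial fictive temperature may vary by $\delta T$ about $T_0$, with $\mu=\bar\mu$ locally. The bounds below hold for every realization, whatever its correlations.

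The deviation of $T_F$ from $T-(T-T_0)e^{-s}$ relaxes toward $\zeta'$, so it never exceeds $\delta T$. The two closures then take the forms

$$
u_t=\nabla\!\cdot(u\nabla u)+u\,(\alpha_0f-u),\qquad u_t=\nabla\!\cdot(\alpha_1f\nabla u)-\alpha_2f\,(u-\alpha_3f). \tag{15}
$$

The random coefficients $\alpha_i$ and the initial value of $u/\epsilon$ all lie between $1/Q$ and $Q$, where

$$
Q=\frac1{1-\zeta_0}\exp\frac{(1-x)E^\ddagger\,\delta T}{k_BT_0(T_0-\delta T)} .
$$

The maximum principle gives $\epsilon/Q\le u\le Q$.

For FKPP-IMCT, let $u^0$ and $t_*^0$ refer to the planar solution without noise. For any constant $A$, the function $Au^0(z,At)$ has reduced time $s^0(z,At)$ and solves the first of Eqs. (15) with $\alpha_0=A$. The first-contact argument shows that it lies above $u$ if $A>Q$ and below $u$ if $A<1/Q$. An arbitrarily small time shift takes care of the corner $z=t=0$. Therefore

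$$
t_*^0/Q\le t_*\le Q\,t_*^0 \tag{16}
$$

in every dimension and at all parameter values.

For Li-IMCT we fix $Q$ and a fraction $p>0$, and take the limit of Eq. (8). We claim that there is a constant $C$, depending only on $Q$ and $d$, with two properties.

(i) By the time $C\ell/(p\sqrt{\epsilon\kappa})$, all but a fraction $p$ of the columns of the film have had $u>1/(2Q)$ from top to bottom at some instant.

(ii) Until the time $\ell/(C\sqrt{\epsilon\kappa})$, the mobility at $z=\ell$ is everywhere $O(\epsilon)$.

To prove (i), repeat the entropy balance with a function of $u$ whose derivative is $[\ln(1/Qu)]_+$. This function ranges over an interval of length $1/Q$. The loss term is positive only for $\alpha_3f<u<1/Q$, and there it is at most $(Q/4)\,uf\ln^2f$. Per unit area, Eq. (13) becomes

$$
\iint_{u<1/Q}\frac{f|\nabla u|^2}{u}\le\frac54Q^2\ell,\qquad\iint\frac uf\le\ell\,(G+Qt).
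$$

Suppose that a fraction $p$ of the columns contain a point with $u\le1/(2Q)$ at all times up to $t$. The Cauchy–Schwarz inequality gives $pt/(2Q)\le Q\ell\sqrt{5(G+Qt)/4}$, and (i) follows.

To prove (ii), consider the region $z>Vt$ for $t\le\ell/(2V)$, with a new speed $V$ to be chosen. Suppose that $s\le1/\kappa$ in this region up to the present time, as is true initially. Then $f\le e\epsilon$ there. The function $w=(u-eQ\epsilon)_+$ starts from zero, is at most $Q$, and is a subsolution of the diffusion equation without sources.

Rescale lengths by $\epsilon/V$ and times by $\epsilon/V^2$. The diffusivity $D$ now lies in $[1/Q,eQ]$, and the region is $\rho=z-t>0$. Set

$$
\lambda=\frac1{4eQ},\qquad h=e^{\lambda\rho}-1,\qquad\chi=e^{-\lambda|\mathbf r_\perp-\mathbf r_0|},
$$

where $\mathbf r_0$ is any transverse position and the sample is extended periodically. With $\phi=h\chi$, the integral $\mathcal E=\int_{\rho>0}\phi^2w^2$ obeys

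$$
\dot{\mathcal E}\le2\int w^2\left(D|\nabla\phi|^2+\phi\phi_t\right)\le\lambda\int\chi^2w^2(1-h^2)\le\text{const}-\frac\lambda2\,\mathcal E .
$$

Here we used $|\nabla\phi|^2\le2\chi^2h'^2$ and $h'=\lambda(1+h)$. So $\mathcal E$ stays bounded by a constant depending only on $Q$ and $d$.

We now apply Moser's estimate [18]. For a divergence-form equation with diffusivity between two positive constants, it bounds a nonnegative subsolution at the top center of a unit space-time cylinder by a constant times its $L^2$ norm on the cylinder. The constant depends only on $d$ and the two diffusivity bounds. Extending $w$ by zero to $t<0$ and by reflection across the substrate, we obtain $w\le\text{const}\times e^{-\lambda\rho}$ for $\rho\ge2$. The bound $w\le Q$ covers $\rho<2$.

Integrating in time and restoring the units gives

$$
s\le eQ\epsilon t+C_1\epsilon/V^2,
$$

where $C_1$ depends only on $Q$ and $d$. Choose $V^2=4C_1\epsilon\kappa$. Since $\epsilon\kappa t\to0$, we get $s\le1/(2\kappa)$. By continuity, the supposition $s\le1/\kappa$ can never fail. At the substrate $\rho\ge\ell V/(2\epsilon)$, so $w\ll\epsilon$ there. This proves (ii).

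These results separate the two closures sharply. Lowering $T_0$ never raises $Z$ above $(1-x)E^\ddagger/k_BT$. By Eq. (6), the FKPP-IMCT speed therefore has a floor, however stable the glass. For $Z\le100$ and thick films, $c\ge0.09$. The noise-free continuum FKPP-IMCT thus cannot fall below the estimate $\sqrt{2/3}\,\xi\mu_h$ by as much as a factor of ten in this range.

The Li-IMCT speed has no such floor. Writing $\tau_\alpha(T)=\mu_0^{-1}e^{E^\ddagger/k_BT}$, Eq. (8) reads

$$
v=C_0\,\xi\sqrt\kappa\;\tau_\alpha(T)^{-(1+x)/2}\,\tau_\alpha(T_0)^{-(1-x)/2}, \tag{17}
$$

with $C_0$ asymptotically between $0.89$ and $1$. The dependence on $T_0$ noticed in Ref. [10] does not fade for colder glasses. Apart from the slowly varying $\sqrt\kappa$, Eq. (17) is the product of a liquid factor and a glass factor, as observed in Ref. [13]. It also ties the fractional exponent to the nonlinearity parameter of aging: the measured value $0.73$ would correspond to $x=0.46$. This is agreement in form only. We have made no fit, and measured speeds are not functions of the fictive temperature alone [19].

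In summary, we have derived the front speed for both closures of the mobility transport equations, at stabilities and in dimensions that the simulations of Ref. [10] could not reach. Three limitations remain. We have not closed the 11% gap in Eq. (8). Our treatment of noise covers neither unbounded white noise nor the random mobility current. Finally, the results concern the continuum equations. In Li-IMCT the diffusion length ahead of the front, $\xi\sqrt{\epsilon/\kappa}$, is smaller than $\xi$, so a nanometer lattice need not resolve it and the gradient expansion is not controlled there.

The two laws differ because mobility entering the glass is carried at its own rate in one closure and at the rate of the untransformed glass in the other. A microscopic theory of the front will have to decide this point. Experiment can also address it. Equation (7) makes $v\tau_\alpha$ nearly independent of stability, whereas Eq. (17) makes it proportional, up to $\sqrt\kappa$, to the square root of the ratio of glass to liquid mobility. Measuring the front speed and the initial relaxation rate on the same series of glasses would distinguish the two.

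---

[1] S. F. Swallen, K. Windsor, R. J. McMahon, M. D. Ediger, and T. E. Mates, J. Phys. Chem. B **114**, 2635 (2010).

[2] A. Sepúlveda, S. F. Swallen, L. A. Kopff, R. J. McMahon, and M. D. Ediger, J. Chem. Phys. **137**, 204508 (2012).

[3] V. Lubchenko and P. G. Wolynes, J. Chem. Phys. **121**, 2852 (2004).

[4] S. M. Bhattacharyya, B. Bagchi, and P. G. Wolynes, Proc. Natl. Acad. Sci. USA **105**, 16077 (2008).

[5] P. G. Wolynes, Proc. Natl. Acad. Sci. USA **106**, 1353 (2009).

[6] J. D. Stevenson and P. G. Wolynes, J. Chem. Phys. **129**, 234514 (2008).

[7] S. Léonard and P. Harrowell, arXiv:1008.4438.

[8] R. Gutiérrez and J. P. Garrahan, arXiv:1604.03495.

[9] E. Flenner, L. Berthier, P. Charbonneau, and C. J. Fullerton, Phys. Rev. Lett. **123**, 175501 (2019).

[10] A. Wisitsorasak and P. G. Wolynes, Phys. Rev. E **88**, 022308 (2013); arXiv:1305.0702.

[11] A. Wisitsorasak and P. G. Wolynes, arXiv:1401.4485.

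[12] P. G. Wolynes, arXiv:2206.00600.

[13] D. M. Walters, R. Richert, and M. D. Ediger, J. Chem. Phys. **142**, 134504 (2015); arXiv:2606.24674.

[14] O. S. Narayanaswamy, J. Am. Ceram. Soc. **54**, 491 (1971).

[15] R. D. Benguria and M. C. Depassier, Phys. Rev. E **52**, 3285 (1995).

[16] P. Constantin, A. Kiselev, A. Oberman, and L. Ryzhik, Arch. Ration. Mech. Anal. **154**, 53 (2000).

[17] C.-Y. Hui, K.-C. Wu, R. C. Lasky, and E. J. Kramer, J. Appl. Phys. **61**, 5137 (1987).

[18] J. Moser, Commun. Pure Appl. Math. **17**, 101 (1964).

[19] C. Rodríguez-Tinoco, M. Gonzalez-Silveira, J. Ràfols-Ribé, A. F. Lopeandía, and J. Rodríguez-Viejo, Phys. Chem. Chem. Phys. **17**, 31195 (2015).
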